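\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\widehat{\mathbb{L}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cDer}{\mathcal{D}er}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\tw}{\,\widetilde{\times}\,}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
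\newcommand{\autG}{\aut^{A_\Q}_{G_\Q}(X_\Q)}

\begin{document}

\title{A short proof of the Lie model of relative universal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subset X$ be finite nilpotent complexes with Lie model $M\hookrightarrow L$, and let $G$ be a group of self homotopy equivalences of $X$ acting nilpotently on homology. F\'elix, Fuentes and Murillo proved that a sequence of complete differential graded Lie algebras
$$
L\longrightarrow L\tw\cDer^ML\longrightarrow\cDer^ML
$$
realizes the universal fibration over $B\autG$. We give a short proof of this theorem. The derivations exponentiate to a simplicial group which acts on $X_\Q$ and fixes $A_\Q$, and the twisted product realizes the Borel construction of this action. One induction on bracket length, whose step is the K\"unneth formula, shows that the group is equivalent to $\autG$.
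\end{abstract}

\section*{Introduction}

Let $X$ be a finite complex, $A$ a subcomplex, and $G$ a subgroup of the group $\cE(X)$ of homotopy classes of self homotopy equivalences of $X$. The self maps of $X$ which are the identity on $A$ and whose free homotopy class belongs to $G$ form a monoid $\aut^A_G(X)$. The bar construction of its action on $X$ gives a fibration sequence
\begin{equation}\label{universal}
X\longrightarrow B(*,\aut^A_G(X),X)\longrightarrow B\aut^A_G(X).
\end{equation}
It is universal among fibrations with fibre $X$ which contain a trivial subfibration with fibre $A$ and have holonomy in $G$, see \cite{May} and \cite[\S1.2]{FFM23}.

Descriptions of such classifying spaces by derivations go back to Sullivan \cite{Sul} and Tanr\'e \cite{Tan}, for $X$ simply connected, $G$ trivial and no subcomplex. Berglund and Saleh \cite{BS} allowed a simply connected subcomplex. F\'elix, Fuentes and Murillo used complete differential graded Lie algebras (cdgl's) to treat nilpotent spaces and nontrivial groups, first in the free and pointed cases \cite{FFM22} and then in the relative case \cite{FFM23}.

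To state their result, suppose that $A$ and $X$ are nilpotent and that $G$ acts nilpotently on $H_*(X)$. Let $M\hookrightarrow L$ be a minimal Lie model of $A\hookrightarrow X$, in the sense of \S\ref{models}. The connected dgl $\cDer^ML$ consists, in positive degrees, of all derivations of $L$ which vanish on $M$. In degree $0$ it consists of the logarithms of the automorphisms of $L$ which fix $M$ and represent elements of $G_\Q$. We give a new proof of \cite[Theorem 0.1]{FFM23}, see Theorem \ref{main}:

\begin{theorem}\label{intro}
Let $L\tw\cDer^ML$ be the semidirect product, with $[\theta,y]=\theta(y)$ for $\theta\in\cDer^ML$ and $y\in L$. Then
$$
L\longrightarrow L\tw\cDer^ML\longrightarrow\cDer^ML
$$
is a cdgl fibration, and its realization is homotopy equivalent to
$$
X_\Q\longrightarrow B(*,\autG,X_\Q)\longrightarrow B\autG.
$$
\end{theorem}

The proof in \cite{FFM23} compares derivations with convolution Lie algebras on the Quillen chains of $M$ and $L$, and invokes the Lie models of mapping spaces from \cite[Chapter 12]{BFMT}. It then computes the homotopy fibre of the inclusion of the fibre, and concludes with the classification theorem for relative fibrations. We use none of these steps, nor any earlier case of the theorem. We consider instead the simplicial monoid $\Gamma$ of polynomial families of endomorphisms of $L$ which fix $M$ and represent elements of $G_\Q$, and prove three statements:
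\begin{enumerate}
\item[(i)] Such families are unipotent, so that $\Gamma$ is the exponential group of $\cDer^ML$.
\item[(ii)] The action of $\Gamma$ on $X_\Q$ is a weak equivalence $\Gamma\to\autG$.
\item[(iii)] The realization of the twisted product is the Borel construction of this action.
\end{enumerate}
The main point is (ii). It follows from one lifting lemma, which treats the path components and all the homotopy groups at once.

The use of exponential groups in this problem is due to Berglund \cite[\S3]{Ber20}, and the closest earlier work is its development by Berglund and Zeman \cite{BZ} and, for pairs, by Berglund and Stoll \cite{BSt}. These papers concern simply connected spaces. In \cite{Ber20} the analogue of (ii) is deduced from Tanr\'e's theory, while \cite{BSt} builds on \cite{BS} and on the study of relative automorphism groups by Espic and Saleh \cite{ES}. The universal bundle behind (iii) is that of \cite[Theorem 5.2]{Ber23}, and we include its short proof. The lifting lemma is a relative and parametrized form of the successive approximation familiar from Chen's power series connections \cite{Chen} and from Goldman and Millson \cite{GM}; compare also \cite{Ber15}. Our contribution is to obtain (ii) directly in this way for nilpotent pairs, so that the theorem reduces to these three elementary arguments.

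In \S1 we state the facts which we quote, on Lie models and on the group $G_\Q$. Statements (i) and (ii) are proved in \S2 and \S3. In \S4 we prove (iii) and the theorem, and \S5 contains an example.

\section{Preliminaries}

Vector spaces and (co)homology are rational, except in the hypothesis on $G$. Gradings are homological, so a $k$-form has degree $-k$, and the Koszul sign rule applies. We write $Z_0$ for cycles of degree $0$. Spaces are simplicial sets and mapping spaces are simplicial. For a pair of Kan complexes, geometric realization gives the corresponding topological monoids and bar constructions up to weak equivalence.

\subsection{Complete Lie algebras and Lie models}\label{models}

A cdgl is a dgl $K$ with differential ideals $K=F^1\supset F^2\supset\cdots$ such that $[F^p,F^q]\subset F^{p+q}$ and $K=\varprojlim K/F^p$. It is connected if it vanishes in negative degrees. Surjective morphisms are fibrations. Morphisms and derivations are understood to be continuous, and we put $\Omega\hot K=\varprojlim\Omega\otimes K/F^p$ for any complex $\Omega$.

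The space $K_0$ is a group for the Baker--Campbell--Hausdorff (BCH) product. It acts on the set $\MC(K)$ of solutions $\tau\in K_{-1}$ of $d\tau+\frac12[\tau,\tau]=0$ by the gauge action
$$
x\cdot\tau=e^{\ad_x}(\tau)-\frac{e^{\ad_x}-1}{\ad_x}(dx).
$$
In particular,
\begin{equation}\label{gauge}
x\cdot\tau\equiv\tau-dx \pmod{F^{p+1}}\qquad\text{if }x\in F^p.
\end{equation}

Let $\Omega(Y)$ be the algebra of polynomial forms on $Y$. Restriction to a subcomplex $T$ is surjective, and its kernel $\Omega(Y,T)$ computes $H^*(Y,T)$. Put $\Omega_n=\Omega(\Delta^n)$ and let $t$ be the coordinate on $\Delta^1$. As the realization of $K$ we take the Kan complex
$$
\langle K\rangle=\MC(\Omega_\bullet\hot K).
$$
It is naturally homotopy equivalent to the realization used in \cite{FFM23}, by \cite[Theorem 11.13]{BFMT}. For finite $Y$, a map $Y\to\langle K\rangle$ is an element $\tau\in\MC(\Omega(Y)\hot K)$. If $x\in(\Omega(Y,T)\hot K)_0$, then $(tx)\cdot\tau$ is a homotopy from $\tau$ to $x\cdot\tau$ relative to $T$.

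We fix a pointed inclusion $A\subset X$ of finite, connected, nilpotent simplicial sets. As in \cite[\S4]{FFM23}, we fix a Lie model of it of the form
$$
M=(\LL(U),d)\hookrightarrow(\LL(U\oplus V),d)=L,
$$
where $\LL$ is the complete free Lie algebra, and $M$ and the quotient $(\LL(V),\overline d)$ are minimal. The spaces $U$ and $V$ are finite dimensional and non-negatively graded. We write $L^k=\LL^{\ge k}(U\oplus V)$ and identify $V$ with $L/(M+L^2)$. Minimality gives
\begin{equation}\label{minimal}
dL\subset M+L^2 .
\end{equation}

We quote two basic properties of a Lie model $L$ of $X$. They hold equally for $M$ and $A$.
\begin{enumerate}
\item[(a)] $\langle L\rangle\simeq X_\Q$ and $H_n(L)\cong\pi_{n+1}(X_\Q)$, so that $H_*(L)$ is of finite type \cite[Theorems 7.18 and 11.14]{BFMT}.
\item[(b)] There is a pointed map $\omega\colon X\to\langle L\rangle$ such that, for every connected cdgl $K$, the assignment $\lambda\mapsto\langle\lambda\rangle\omega$ is a bijection from homotopy classes of morphisms $L\to K$ to pointed homotopy classes of maps $X\to\langle K\rangle$. This is the adjunction between model and realization \cite[Corollary 2.2]{FFM22}.
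\end{enumerate}
Since $M\hookrightarrow L$ models the inclusion, the maps in (b) for $A$ and $X$ are compatible up to pointed homotopy. By homotopy extension we may assume that the map for $A$ is $\omega|_A$. Thus $\omega$ is a Maurer--Cartan element of $\Omega(X)\hot L$ whose restriction to $A$ has coefficients in $M$. We need the bijection in (b) only for one dimensional $K$.

\begin{lemma}\label{omega}
Let $v_1,\dots,v_r$ be a homogeneous basis of $V$ and write $\omega\equiv\sum_i\alpha_i\otimes v_i$ modulo $M+L^2$. Then the $\alpha_i$ are closed forms in $\Omega(X,A)$ whose classes are a basis of $H^*(X,A)$. Moreover, $\omega\colon X\to\langle L\rangle$ and $\omega|_A\colon A\to\langle M\rangle$ are rationalizations.
\end{lemma}

\begin{proof}
If $K$ is $\Q$ in degree $n$, then $\langle K\rangle$ is the Eilenberg--MacLane space of closed $(n+1)$-forms. So (b) says that $\lambda\mapsto\lambda(\omega)$ is a quasi-isomorphism of degree $-1$ from $\Hom(L/L^2,\Q)$ to $\Omega(X,*)$. The same holds for $M$ and $A$. By the five lemma, $\Hom(V,\Q)\to\Omega(X,A)$ is a quasi-isomorphism, and its source has zero differential by (\ref{minimal}). This proves the first claim.

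Each form $\lambda(\omega)$ is the pullback of the form $\tau\mapsto\lambda(\tau)$ on $\langle L\rangle$, so $\omega$ is surjective in cohomology. By (a), $\langle L\rangle$ is a rational nilpotent space with the same Betti numbers as $X$. Hence $\omega$ is a rationalization. The same argument applies to $A$.
\end{proof}

From now on $X_\Q=\langle L\rangle$ and $A_\Q=\langle M\rangle$. The forms $\tau\mapsto\lambda(\tau)$ give isomorphisms
\begin{equation}\label{homology}
\widetilde H_{*+1}(X_\Q)\cong H_*(L/L^2),\qquad H_{*+1}(X_\Q,A_\Q)\cong V,
\end{equation}
which are natural for endomorphisms of $L$ that fix $M$.

\subsection{Groups of self equivalences}\label{groups}

Fix a subgroup $G\subset\cE(X)$ acting nilpotently on the integral homology of $X$, and a finite series of $G$-submodules with trivial action on the quotients. Let $\cS\subset\cE(X_\Q)$ be the group of classes which preserve the rationalized series and act trivially on its quotients. The group $G_\Q$ in Theorem \ref{intro} is provided by the following fact \cite[\S7, in particular Theorem 7.6]{FFM22}.
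\begin{enumerate}
\item[(c)] The groups $G$ and $\cS$ are nilpotent, $\cS$ is uniquely divisible, and $[f]\mapsto[f_\Q]$ identifies the rationalization $G_\Q$ with a uniquely divisible subgroup of $\cS$.
\end{enumerate}
Let $\map^{A_\Q}(X_\Q,X_\Q)$ be the monoid of self maps which are the identity on $A_\Q$. Then $\autG$ is the union of those of its components whose free homotopy class lies in $G_\Q$.

\section{Exponential groups and Lie algebras of relative derivations}

Let $\End$ be the simplicial monoid whose $n$-simplices are the $\Omega_n$-linear dgl endomorphisms of $\Omega_n\hot L$ which are the identity on $M$. Equivalently, they are the morphisms $L\to\Omega_n\hot L$ which extend the inclusion of $M$. Endomorphisms preserve Maurer--Cartan elements, so $\End$ acts on $X_\Q$ and fixes $A_\Q$. This action is a morphism of simplicial monoids
$$
\rho\colon\End\longrightarrow\map^{A_\Q}(X_\Q,X_\Q).
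$$
We write $\Der^ML$ for the dgl of derivations of $L$ which vanish on $M$, with differential $D=[d,-]$.

\begin{definition}
Let $\Gamma=\rho^{-1}\bigl(\autG\bigr)$, a submonoid and a union of components of $\End$. Define
$$
\cDer^M_0L=\log\Gamma_0,\qquad \cDer^M_kL=\Der^M_kL\quad\text{for }k>0 .
$$
\end{definition}

We show below that the elements of $\Gamma_0$ are automorphisms and that their logarithms converge. Thus $\Gamma_0$ is the group $\aut^M_{\mathcal G}(L)$ of \cite[\S4]{FFM23}, and $\cDer^ML$ is the dgl defined there.

\begin{proposition}\label{exp}
Both $\cDer^ML$ and $L\tw\cDer^ML$ are connected cdgl's. The exponential is an isomorphism from the simplicial BCH group $Z_0(\Omega_\bullet\hot\cDer^ML)$ onto $\Gamma$.
\end{proposition}

We first refine the bracket length filtration by a flag of generators, as in \cite{FFM22}. The monoid $\Gamma_0$ acts trivially on $H_*(A_\Q)$ and nilpotently on $H_*(X_\Q)$. By the long exact sequence of the pair and (\ref{homology}), it acts nilpotently on $V$. Choose the basis $v_1,\dots,v_r$ with nondecreasing degrees and such that, in $V$,
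$$
\varphi(v_i)-v_i\in\operatorname{span}(v_{i+1},\dots,v_r)\qquad\text{for all }\varphi\in\Gamma_0 .
$$
Give $v_i$ weight $r+i$ and give $U$ weight $2r+1$. Let $F^pL$ be the closed span of the Lie monomials of weight at least $p$. Every bracket has weight at least $2r+2$, so
$$
F^{r+i}L=\operatorname{span}(v_i,\dots,v_r)+M+L^2,\qquad 1\le i\le r+1 .
$$
By (\ref{minimal}), $d$ preserves this filtration. It defines the same topology as the $L^k$, and so the same completed tensor products.

Say that an operator \emph{raises weight} if it maps $F^p$ into $F^{p+1}$ for all $p$. Every element of $\Der^ML$ of positive degree raises weight, by the ordering of the $v_i$. Let $\fu\subset\Der^ML$ be the connected sub dgl formed by these elements and by the cycles of degree $0$ which raise weight. It is a cdgl for the filtration
$$
F^q\fu=\{\theta\in\fu:\ \theta(F^pL)\subset F^{p+q}L\text{ for all }p\},
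$$
whose terms have finite codimension. The corresponding topology is that of convergence on the generators.

\begin{lemma}\label{finite}
The Lie algebra $H_0(\fu)$ is finite dimensional and nilpotent, and $D\fu_1$ contains $F^q\fu_0$ for large $q$.
\end{lemma}

\begin{proof}
Filter $\Der^ML$ by the subcomplexes of derivations which vanish on $V_{<k}$. This filtration is finite, and its quotients are the complexes $\Hom(V_k,L)$. By (a), $H_0(\Der^ML)$ is finite dimensional, and hence so is its subspace $H_0(\fu)$. The subspace $D\fu_1$ is closed, being the continuous image of an inverse limit of finite dimensional spaces. A closed subspace of finite codimension contains some $F^q\fu_0$, and nilpotence follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
Put $P_n=Z_0(\Omega_n\hot\fu)$. As $V$ is finite dimensional, $P_n$ consists of the $\Omega_n$-linear derivations of degree $0$ of $\Omega_n\hot L$ which commute with $d$, vanish on $M$ and raise weight. The series $\exp$ and $\log$ therefore identify the BCH group $P_n$ with the group of those $\varphi\in\End_n$ for which $\varphi-\id$ raises weight.

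This group contains $\Gamma_n$. Indeed, for $\varphi\in\Gamma_n$ write
$$
\varphi(v_i)\equiv\sum_l\beta_{il}\otimes v_l\quad\text{modulo }M+L^2 ,
$$
where $\beta_{il}$ is a $(|v_l|-|v_i|)$-form. These forms are closed, by (\ref{minimal}). The $0$-forms among them are thus constant and can be read off at a vertex, while $k$-forms with $k>0$ occur only for $l>i$. So the matrix $(\beta_{il})$ is unitriangular, and $\varphi-\id$ raises weight.

It follows that $\log\Gamma$ is a union of components of $P$, and we now identify them. For $\theta\in P_n$, let $\theta^k$ be its component in $\Omega^k_n\hot\fu_k$. The cycle condition says that the de Rham differential of $\theta^0$ is $\pm D\theta^1$. Hence the image of $\theta^0$ in $\Omega^0_n\otimes H_0(\fu)$ is a constant $[\theta]\in H_0(\fu)$. Conversely, the vertices $\theta$ and $\theta+D\eta$ are joined by the edge $\theta+d(t\eta)$. Thus $\pi_0P$ is the BCH group $H_0(\fu)$, and
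\begin{equation}\label{logGamma}
\log\Gamma_n=\{\theta\in P_n:\ [\theta]\in\fh\},
\end{equation}
where $\fh$ is the preimage of $G_\Q$ under the group morphism
$$
H_0(\fu)\longrightarrow\cE(X_\Q),\qquad[\theta]\longmapsto[\langle e^\theta\rangle].
$$

The subgroup $\fh$ is closed under roots. Let $\theta\in\fu_0$ with $[\theta]\in\fh$, and let $m\ge1$. On $H_*(L/L^2)$ the operator $e^{\theta/m}-1$ is a polynomial without constant term in $e^\theta-1$. By (\ref{homology}), the class of $\langle e^{\theta/m}\rangle$ belongs to $\cS$. Its $m$th power is in $G_\Q$, so by (c) the class itself is in $G_\Q$.

By the Malcev correspondence \cite[Appendix A]{Qui}, a subgroup of the BCH group of a nilpotent Lie algebra which is closed under roots is a Lie subalgebra. So $\cDer_0^ML$, the preimage of $\fh$ in $\fu_0$, is a Lie subalgebra containing $D\fu_1$, and it is closed by Lemma \ref{finite}. Hence $\cDer^ML$ is a closed sub dgl of $\fu$, and the right hand side of (\ref{logGamma}) is $Z_0(\Omega_n\hot\cDer^ML)$. Finally, $L\tw\cDer^ML$ is complete for the filtration $F^pL\times F^p\cDer^ML$.
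\end{proof}

\begin{rem}
The argument does not require $L$ itself to be minimal. This matters, since the automorphisms of $L$ which represent elements of $G_\Q$ need not be unipotent when they do not fix $M$. For $S^2\vee S^2\subset D^3\vee D^3$ they include $GL_2(\Q)$.
\end{rem}

\section{Lie models of relative mapping spaces}

\begin{proposition}\label{action}
The morphism $\rho\colon\Gamma\to\autG$ is a weak equivalence.
\end{proposition}

Fix $n\ge0$ and put
$$
Y=X\times\Delta^n,\qquad T=A\times\Delta^n\cup X\times\partial\Delta^n .
$$
Let $\map^A(X,X_\Q)$ be the space of maps extending $\omega|_A$. Its $n$-simplices are the elements of $\MC(\Omega(Y)\hot L)$ which agree with $\omega$ on $A\times\Delta^n$.

For a continuous linear map $f\colon L\to\Omega_n\hot L$, let $f(\omega)\in\Omega(Y)\hot L$ be obtained by applying $1\otimes f$ to $\omega$ and multiplying the forms. With $Df=df-(-1)^{|f|}fd$ we have
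\begin{equation}\label{leibniz}
d\bigl(f(\omega)\bigr)=(Df)(\omega)+(-1)^{|f|}f(d\omega).
\end{equation}
For $\varphi\in\End_n$, the simplex $\varphi(\omega)$ is the restriction of $\rho(\varphi)$ along $\omega$. We use the same notation over $\partial\Delta^n$, where a map $\partial\Delta^n\to\End$ is a morphism $L\to\Omega(\partial\Delta^n)\hot L$ fixing $M$.

\begin{lemma}\label{lifting}
Let $\psi\colon\partial\Delta^n\to\End$ be a map, and let $\tau$ be an $n$-simplex of $\map^A(X,X_\Q)$ with boundary $\psi(\omega)$. There are $\varphi\in\End_n$ extending $\psi$ and $x\in(\Omega(Y,T)\hot L)_0$ such that $\varphi(\omega)=x\cdot\tau$.
\end{lemma}

\begin{proof}
Since $L$ is free and $\Omega_n\to\Omega(\partial\Delta^n)$ is surjective, $\psi$ extends to a morphism of graded Lie algebras $\varphi\colon L\to\Omega_n\hot L$ which fixes $M$. We have to remove the two errors
$$
e=D\varphi=d\varphi-\varphi d,\qquad u=\tau-\varphi(\omega).
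$$
Here $e$ is a $\varphi$-derivation which vanishes on $M$ and takes values in $\Omega(\Delta^n,\partial\Delta^n)\hot L$, and $u\in\Omega(Y,T)\hot L$. Clearly $De=0$. By (\ref{leibniz}) and the Maurer--Cartan equation for $\omega$,
$$
d\bigl(\varphi(\omega)\bigr)+\tfrac12[\varphi(\omega),\varphi(\omega)]=e(\omega).
$$
So the Maurer--Cartan equation for $\tau=\varphi(\omega)+u$ reads
\begin{equation}\label{errors}
e(\omega)+du+[\varphi(\omega),u]+\tfrac12[u,u]=0 .
\end{equation}

Suppose that $e$ and $u$ have coefficients in $L^k$, as they do for $k=1$. We work modulo $L^{k+1}$ and put $N=L^k/L^{k+1}$. Consider the map
$$
c\colon\Hom\bigl(V,\Omega(\Delta^n,\partial\Delta^n)\otimes N\bigr)\longrightarrow\Omega(Y,T)\otimes N,\qquad
c(\eta)=\eta(\omega)=\sum_i\pm\,\alpha_i\times\eta(v_i).
$$
It has degree $-1$ and satisfies $dc=cD$. The $\alpha_i$ represent a basis of $H^*(X,A)$ by Lemma \ref{omega}, so $c$ is a quasi-isomorphism by the K\"unneth formula.

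Modulo $L^{k+1}$ the derivation $e$ vanishes on $M+L^2$. It is therefore a cycle in the source of $c$, and (\ref{errors}) becomes $c(e)+du=0$. Since $c$ is injective in homology, $e=-D\eta$ for some $\eta$ of degree $0$. Then $u-c(\eta)$ is a cycle. Since $c$ is surjective in homology, we can add a cycle to $\eta$ so that
$$
e=-D\eta,\qquad u=c(\eta)+dx_k
$$
for some $x_k$ of degree $0$.

Lift the coefficients of $\eta$ and $x_k$ from $N$ to $L^k$. Replace $\varphi$ by the morphism of graded Lie algebras which fixes $M$ and equals $\varphi+\eta$ on $V$, and replace $\tau$ by $x_k\cdot\tau$. This changes neither $\varphi$ over $\partial\Delta^n$ nor $\tau$ over $T$. Modulo $L^{k+1}$, the map $\varphi$ is unchanged on $M+L^2$. By (\ref{gauge}), the new errors are thus
$$
e+D\eta\equiv0,\qquad u-c(\eta)-dx_k\equiv0 .
$$
So they have coefficients in $L^{k+1}$, and we can iterate. The $k$th corrections have coefficients in $L^k$. Hence the maps $\varphi$ converge, the BCH products $x_k*\cdots*x_1$ converge to some $x$, and both errors vanish in the limit.
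\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
By Lemma \ref{omega} and the universal property of rationalization, restriction along $\omega$ is a weak equivalence from the Kan fibration $\map(X_\Q,X_\Q)\to\map(A_\Q,X_\Q)$ to the Kan fibration $\map(X,X_\Q)\to\map(A,X_\Q)$. On fibres it gives a weak equivalence
$$
\map^{A_\Q}(X_\Q,X_\Q)\stackrel{\simeq}{\longrightarrow}\map^A(X,X_\Q).
$$
Let $R$ be the union of the components of the target which correspond to $\autG$. Then $\Gamma$ is the preimage of $R$ under $\varphi\mapsto\varphi(\omega)$, and it suffices to show that $\Gamma\to R$ is a weak equivalence. Both are Kan complexes, $\Gamma$ because it is a simplicial group.

Let $\psi\colon\partial\Delta^n\to\Gamma$ and let $\tau\in R_n$ have boundary $\psi(\omega)$. Lemma \ref{lifting} gives an extension $\varphi$ of $\psi$ and a homotopy $(tx)\cdot\tau$ from $\tau$ to $\varphi(\omega)$, relative to $\partial\Delta^n$. In particular $\varphi(\omega)\in R_n$, so $\varphi\in\Gamma_n$. This lifting property, for all $n\ge0$, makes $\Gamma\to R$ bijective on components and on all homotopy groups.
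\end{proof}

\section{Lie models of relative universal fibrations}

Write $\fg=\cDer^ML$. By Proposition \ref{exp}, $L\to L\tw\fg\to\fg$ is an exact sequence of connected cdgl's, and hence a cdgl fibration.

\begin{theorem}\label{main}
The sequence $\langle L\rangle\to\langle L\tw\fg\rangle\to\langle\fg\rangle$ is homotopy equivalent to
$$
X_\Q\longrightarrow B(*,\autG,X_\Q)\longrightarrow B\autG .
$$
\end{theorem}

Let $E$ be the simplicial BCH group $(\Omega_\bullet\hot\fg)_0$. By Proposition \ref{exp} we may regard $\Gamma$ as its subgroup of cycles. Since $\fg$ is a sub dgl of $L\tw\fg$, the group $E$ acts by gauge transformations on both $\langle L\tw\fg\rangle$ and $\langle\fg\rangle$, and the projection between them is equivariant.

\begin{lemma}\label{borel}
The simplicial set $E$ is contractible, and the gauge action identifies the projection $E\times_\Gamma X_\Q\to E/\Gamma$ with $\langle L\tw\fg\rangle\to\langle\fg\rangle$.
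\end{lemma}

\begin{proof}
The underlying simplicial set of $E$ is a module over the simplicial ring $\Omega^0_\bullet$. Multiplication by the edge $t\in\Omega^0_1$, which joins $0$ to $1$, contracts it.

The group $E_n$ acts transitively on $\langle\fg\rangle_n$. Indeed, if $\tau\in\langle\fg\rangle_n$ has coefficients in $F^p\fg$, its class in $\Omega_n\otimes F^p\fg/F^{p+1}\fg$ is a cycle of degree $-1$. This complex has no homology in negative degrees, by the Poincar\'e lemma and because $\fg$ is connected. By (\ref{gauge}), some $x$ with coefficients in $F^p\fg$ takes $\tau$ to an element with coefficients in $F^{p+1}\fg$. Iterating and passing to the limit takes $\tau$ to $0$.

The operator $(e^{\ad_x}-1)/\ad_x$ is invertible, so $x\cdot0=0$ if and only if $dx=0$. Thus the stabilizer of $0$ is $\Gamma$, and $\langle\fg\rangle=E/\Gamma$. The fibre of $\langle L\tw\fg\rangle$ over $0$ is $\langle L\rangle=X_\Q$. A cycle $\theta$ acts on it by $e^{\ad_\theta}=e^\theta$, which is the action $\rho$. An $E_n$-set over $E_n/\Gamma_n$ is induced from its fibre, so $(x,\tau)\mapsto x\cdot\tau$ is an isomorphism $E\times_\Gamma X_\Q\to\langle L\tw\fg\rangle$.
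\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a commutative diagram
$$
\xymatrix{
X_\Q\ar[r]&E\times_\Gamma X_\Q\ar[r]&E/\Gamma\\
X_\Q\ar[r]\ar@{=}[u]\ar@{=}[d]&B(E,\Gamma,X_\Q)\ar[r]\ar[u]\ar[d]&B(E,\Gamma,*)\ar[u]\ar[d]\\
X_\Q\ar[r]&B(*,\autG,X_\Q)\ar[r]&B\autG .
}
$$
By Lemma \ref{borel}, its top row is the realization of $L\to L\tw\fg\to\fg$. The upward maps are weak equivalences because $\Gamma$ acts freely on $E$. The downward maps are induced by $E\to*$ and by $\rho$, which are weak equivalences by Lemma \ref{borel} and Proposition \ref{action}. They are therefore weak equivalences on each level of the bar constructions, and hence on the bar constructions themselves.
\end{proof}

\begin{rem}
Replacing $X_\Q$ by the fixed subcomplex $A_\Q$ in the diagram gives a trivial subfibration of each row, which in the top row is $\langle M\times\fg\rangle\to\langle\fg\rangle$. So the equivalence also respects the $A_\Q$-sections.
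\end{rem}

\section{An example}

Let $X=S^1\times S^1$, let $A$ be the first circle, and let $G$ be generated by the Dehn twist along $A$. Then $M=(\LL(a),0)$ and
$$
L=(\LL(a,b,c),d),\qquad |a|=|b|=0,\quad |c|=1,\quad dc=[a,b].
$$
The projection of $L$ onto the abelian Lie algebra $H=\Q a\oplus\Q b$ is a quasi-isomorphism. By the filtration in the proof of Lemma \ref{finite}, so is $\Der^ML\to\Hom(V,H)$, whose target has zero differential. Hence $\Der^ML$ has no homology in positive degrees, and its homology in degree $0$ is $\Hom(\Q b,H)$.

The group $G_\Q$ consists of the automorphisms $a\mapsto a$, $b\mapsto b+\lambda a$ of $H$, with $\lambda\in\Q$. So $\Q\theta\hookrightarrow\cDer^ML$ is a quasi-isomorphism, where $\theta(b)=a$ and $\theta(a)=\theta(c)=0$. By Theorem \ref{main}, the universal fibration is the realization of
$$
H\longrightarrow H\tw\Q\theta\longrightarrow\Q\theta,\qquad[\theta,b]=a .
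$$
The middle term is the Heisenberg Lie algebra, and we obtain the rationalization of the mapping torus of the Dehn twist, fibred over the circle.

\end{document}
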